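\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Si}{\Sigma^\infty_+}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\CoEnd}{\operatorname{CoEnd}}
\newcommand{\End}{\operatorname{End}}

\begin{document}
\title{Aligned cubes and the self duality of the little disks operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof that $\Si E_n$ is Koszul self dual. It rests on one explicit right module over the little cubes operad and two straight-line homotopies. We also prove the compatible self duality of the module $\F_M$ of a framed manifold $M$ directly, without descending from open subsets of $\R^n$.
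\end{abstract}
\maketitle

\section{Introduction}

Koszul duality for operads goes back to Ginzburg--Kapranov \cite{GK}. Getzler--Jones \cite{GJ} found that the little $n$-disks operad $E_n$ is rationally its own dual up to a shift, and Fresse \cite{Fr1} proved this for integral chains. Ching--Salvatore \cite{CS} established the statement in spectra, using Ching's bar construction \cite{Ch}. Malin \cite{M1} then found a much shorter proof for the model of Lurie and Espic \cite{Es}, in which the dual of $O$ is the derived coendomorphism operad of the trivial right $O$-module $\one$:
\[K(O)=\CoEnd(\one).\]

Malin's strategy is to find a right module $W$ with three properties. It is equivalent to $S^n\wedge\one$. It is built from free modules, and its indecomposables are the one point compactifications of configuration spaces. Finally, $E_n$ coacts on it by collapse maps. Poincar\'e duality then identifies $\Si E_n$ with $\CoEnd(W)$. He obtains $W$ from the Fulton--MacPherson compactifications.

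We keep this strategy, and observe that such a $W$ can be written down using little cubes alone. A point of $W$ is a tuple of points $x_k$, which may coincide, together with a configuration of cubes $c_k$. The only condition is that any two cubes are separated along some coordinate axis in an order that agrees weakly with the order of the corresponding points. The operad acts by subdividing the cubes and coacts by pinching the points. The other two properties each follow from a straight-line homotopy. This proves the following theorem with no use of the Fulton--MacPherson operad or of manifolds with corners.

\begin{thm}[Theorem \ref{thm:operad}: Self duality of $E_n$]\label{thm:A}
For $n\geq1$, the operads $\Si E_n$ and $s_nK(\Si E_n)$ are connected by a zigzag of weak equivalences.
\end{thm}

The Fulton--MacPherson operad $\F_n$ and its modules $\F_M$, $\F_{M^+}$ appear in the statement of the second theorem, so we do use them there. The difficulty is that a framed manifold need not be flat, so an embedded cube does not induce a module map. We allow cubes that are only nearly flat, and label each point of a configuration by the derivative of the embedding. One formula then gives a strict collapse map for every $M$.

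\begin{thm}[Theorem \ref{thm:module}: Self duality of $\F_M$]\label{thm:B}
There is a zigzag of weak equivalences of operads from $\Si\F_n$ to $s_nK(\Si\F_n)$ which, for every framed $n$-manifold $M$, is covered by a zigzag of weak equivalences of right modules from $\Si\F_M$ to $s_{(n,n)}K(\Sigma^\infty\F_{M^+})$.
\end{thm}

\section{Related work}

Both theorems are due, in this form, to Malin \cite{M1}. We take from that paper the strategy above, the device in Lemma \ref{lem:change}, and the idea of Lemma \ref{lem:FM}. We prove these again and assume none of its results. Malin reports that Lurie announced a similar strategy in 2016. For Theorem \ref{thm:B}, Malin first treats open subsets of $\R^n$ and then applies the theory of Weiss cosheaves of right modules from \cite[Section 8]{M2}. Our proof needs no such descent. The comparison of little cubes with $\F_n$, due to Salvatore \cite{Sa}, and its analogue for modules are recovered from the Yoneda lemma.

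The module $W$ is a form of the $n$-fold bar construction. That this construction computes derived indecomposables is known from \cite{BM,Fr2,GKRW}; see also \cite{HL}. The description by grids in \cite[Section 13]{GKRW} is close to our cell structure. Homotopy coherent $E_n$-coalgebra structures on the bar construction appear in \cite{HA,GTZ,AF}, and the pinch coaction on $S^n$ is classical; see \cite{FMW}. What seems to be new is the decoupling of the points from the cubes, which makes the action and the coaction strict at the same time.

\section{Outline and conventions}

Sections \ref{sec:modules} and \ref{sec:koszul} contain the formal part, ending with a criterion for a collapse map to be a duality. Section \ref{sec:cubes} proves Theorem \ref{thm:A} and Section \ref{sec:manifolds} proves Theorem \ref{thm:B}. Apart from the definition of little cubes, these two sections are independent.

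Spaces are compactly generated and spectra are $S$-modules \cite{EKMM}. Finite sets are nonempty. As in \cite{M1}, manifolds are smooth and tame, meaning interiors of compact manifolds with possibly empty boundary. We write $X^+$ for one point compactification and $\Conf(M,I)$ for the space of injections $I\to M$. We put $\square=[-1,1]^n$, $B=(-1,1)^n$ and $S^n=B^+$.

Topological operads have no nullary operations and a contractible space of unary operations. A \emph{pair} is an operad together with a right module. The symbol $\simeq$ between operads or pairs denotes a zigzag of levelwise weak equivalences, compatible in the case of pairs. In such zigzags operads are taken to be reduced, that is, the term of arity one is replaced by the unit.

\section{Operads and right modules}\label{sec:modules}

Let $P$ be a topological operad and $O=\Si P$. Right $O$-modules have mapping spectra $\Hom(R,R')$ and a tensor product
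\[(R\otimes R')(K)=\bigvee_{K=K'\sqcup K''}R(K')\wedge R'(K'').\]
Right $P$-modules in spaces or based spaces have the analogous structure. We omit $\Sigma^\infty$ from based modules inside $\Hom$. The module $O^{\otimes I}$ is free on one generator in arity $I$, so $\Hom(O^{\otimes I},R)=R(I)$, and likewise for $P^{\otimes I}$. We use three standard facts \cite{EKMM,SS,GM}.
\begin{enumerate}
\item[(a)] Right $O$-modules form a spectrally enriched model category with levelwise weak equivalences and fibrations. All objects are fibrant. The generating (acyclic) cofibrations are those of spectra smashed with the modules $O^{\otimes I}$. Hence $\otimes$ preserves cofibrant objects and weak equivalences between them.
\item[(b)] A weak equivalence $\phi\colon P\to P'$ induces an enriched Quillen equivalence $(\phi_!,\phi^*)$, and $\phi_!$ preserves $\otimes$.
\item[(c)] If $L$ is a cofibrant replacement of the sphere spectrum, then $L\wedge Y\to Y\to F(L,Y)$ are weak equivalences for every spectrum $Y$.
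\end{enumerate}

\begin{dfn}
A based $P$-module is \emph{cellular} if it is homotopy equivalent, through module maps, to one built from the point by attaching cells $(D^d\times P^{\otimes I})_+$ along $(\partial D^d\times P^{\otimes I})_+$. An $O$-module is \emph{good} if it is cofibrant or is the suspension spectrum of a cellular module.
\end{dfn}

\begin{lem}\label{lem:good}
If $R$ is good, then $\Hom(R,-)$ preserves weak equivalences. If $f$ is a weak equivalence between good modules, then $f^{\otimes I}$ and $\Hom(f,X)$ are weak equivalences for all $I$ and $X$.
\end{lem}

\begin{proof}
These functors preserve homotopy equivalences, so we may assume that each good module $R$ involved has $L\wedge R$ cofibrant. We have $\Hom(L\wedge R,X)=F(L,\Hom(R,X))$ and $(L\wedge R)^{\otimes I}=L^{\wedge I}\wedge R^{\otimes I}$. By (c) we may therefore replace $R$ by $L\wedge R$, and then (a) applies.
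\end{proof}

Let $\A$ be a category enriched in spaces or spectra, with an enriched symmetric tensor product. The objects $\A(c,c^{\otimes I})$ form an operad $\CoEnd(c)$ under composition, and the objects $\A(b,c^{\otimes I})$ form a right module over it. Denote this pair by $\langle b,c\rangle$.

\begin{lem}\label{lem:change}
Suppose $f\colon c\to d$ induces weak equivalences $\A(d,c^{\otimes I})\to\A(c,c^{\otimes I})$ and $\A(e,c^{\otimes I})\to\A(e,d^{\otimes I})$ for all $I$ and for $e=b,d$. Then $\langle b,c\rangle\simeq\langle b,d\rangle$, by a zigzag whose operads do not depend on $b$.
\end{lem}

\begin{proof}
The rule $\alpha\circ_a\beta=(1\otimes\beta f\otimes1)\alpha$, with $\beta f$ in slot $a$, makes the objects $\A(d,c^{\otimes I})$ an operad and the objects $\A(b,c^{\otimes I})$ a right module over it. This pair maps to $\langle b,c\rangle$ by $\alpha\mapsto\alpha f$ on the operad and by the identity on the module. It maps to $\langle b,d\rangle$ by postcomposition with $f^{\otimes I}$. Both maps are weak equivalences by hypothesis.
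\end{proof}

The hypothesis holds if $f$ is a homotopy equivalence. By Lemma \ref{lem:good}, it also holds if $b,c,d$ are good modules and $f$ is a weak equivalence.

\section{Koszul duality via right modules}\label{sec:koszul}

Let $\one$ be the module which is the unit in arity one, with trivial action, and a point elsewhere. Let $T\to\one$ be a cofibrant replacement.

\begin{dfn}
For a good module $R$, the Koszul duals are defined by $(K(O),K(R))=\langle R,T\rangle$. With $S_n=\CoEnd(\Sigma^\infty S^n)$, the suspensions of an operad $O'$ and a right $O'$-module $R'$ are the levelwise smash products $s_nO'=S_n\wedge O'$ and $s_{(n,n)}R'=S^n\wedge S_n\wedge R'$.
\end{dfn}

These are the definitions of \cite{M1}. The smash products are derived: we replace $S_n$ by a weakly equivalent operad mapping to it whose terms of arity at least two are cofibrant \cite[Section 9]{AC}. By Lemma \ref{lem:change}, the choice of $T$ does not matter.

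\begin{lem}\label{lem:invariance}
A weak equivalence $\phi\colon P\to P'$ induces a weak equivalence $K(\Si P)\to K(\Si P')$.
\end{lem}

\begin{proof}
By (b), $\phi_!T$ is a cofibrant replacement of $\one$, and $\phi_!$ gives an operad map $\CoEnd(T)\to\CoEnd(\phi_!T)$. In arity $I$ it is $\Hom(T,-)$ applied to the unit $T^{\otimes I}\to\phi^*\phi_!T^{\otimes I}$. This unit is a weak equivalence because $T^{\otimes I}$ is cofibrant.
\end{proof}

Call a based module $W$ \emph{spherical} if it comes with a module map $W\to S^n\wedge\one$ that is a based homotopy equivalence in each arity.

\begin{prp}\label{prp:shift}
If $W$ is cellular and spherical and $R$ is good, then
\[\langle R,\Sigma^\infty W\rangle\simeq(s_nK(O),s_{(n,n)}K(R)),\]
by a zigzag whose operads do not depend on $R$.
\end{prp}

\begin{proof}
Since $S^n\wedge T$ is cofibrant, there is a weak equivalence $S^n\wedge T\to\Sigma^\infty W$. Lemma \ref{lem:change} gives $\langle R,\Sigma^\infty W\rangle\simeq\langle R,S^n\wedge T\rangle$. Smashing of maps and the evaluation $S^n\wedge S_n(I)\to\Sigma^\infty(S^n)^{\wedge I}$ give a map of pairs
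\begin{align*}
S_n(I)\wedge\Hom(T,T^{\otimes I})&\to\Hom(S^n\wedge T,(S^n\wedge T)^{\otimes I}),\\
S^n\wedge S_n(I)\wedge\Hom(R,T^{\otimes I})&\to\Hom(R,(S^n\wedge T)^{\otimes I}).
\end{align*}
Both maps are weak equivalences because spheres are invertible.
\end{proof}

The \emph{indecomposables} $QR(I)$ of a based module are obtained from $R(I)$ by collapsing all composites with operations of arity at least two, and identifying $y$ with $y\circ_ap$ for $p\in P(1)$. The functor $Q$ preserves colimits and homotopies, and $Q(P^{\otimes S}_+)(I)=\operatorname{Bij}(I,S)_+$.

\begin{prp}[Duality criterion]\label{prp:criterion}
Let $R$ be cellular and $W$ spherical. Let $X$ be a manifold of dimension $d=n|I|$ such that $X^+$ is a finite CW complex, and let $q\colon QR(I)\to X^+$ be a homotopy equivalence. Let $e_z\colon B^I\to X$ be a family of open embeddings, indexed by a space $Z$, such that $z\mapsto e_z(0)$ is a weak equivalence $Z\to X$. Write $\kappa\colon Z_+\wedge X^+\to(B^I)^+=S^d$ for the collapse map.

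Suppose $\theta\colon Z_+\wedge R\to W^{\otimes I}$ is a module map such that the composite
\[Z_+\wedge R(I)\xrightarrow{\theta}W^{\otimes I}(I)\to W(1)^{\wedge I}\to S^d\]
is $\kappa\circ(1\wedge q)$, where the middle map projects to the summand of the identity bijection. Then the adjoint $\Si Z\to\Hom(R,W^{\otimes I})$ is a weak equivalence.
\end{prp}

\begin{proof}
Let $N$ be the module with trivial action given by $N(K)=\prod_{\operatorname{Bij}(K,I)}\Sigma^\infty S^d$. The map $\Sigma^\infty W^{\otimes I}\to N$ is a weak equivalence, since $W$ is spherical and finite wedges of spectra are equivalent to products. By Lemma \ref{lem:good} and adjunction,
\[\Hom(R,W^{\otimes I})\xrightarrow{\simeq}\Hom(R,N)=F(\Sigma^\infty QR(I),\Sigma^\infty S^d)\xleftarrow{\simeq}F(\Sigma^\infty X^+,\Sigma^\infty S^d).\]
So we must show that the adjoint $\Si Z\to F(\Sigma^\infty X^+,\Sigma^\infty S^d)$ of $\kappa$ is a weak equivalence. Both spectra are bounded below, so we may check this on integral homology.

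Let $\Delta\subset Z\times X$ be the graph of $z\mapsto e_z(0)$. Then $\kappa$ is a map of pairs $(Z\times X^+,Z\times X^+\setminus\Delta)\to(S^d,S^d\setminus0)$. The pullback $u$ of a generator restricts to a generator of $H^d(X,X\setminus e_z(0))$ for each $z$. As $Z\to X$ is a weak equivalence, $u$ is pulled back from a Thom class of the diagonal in $X\times X$. Our map induces the slant product with $u$,
\[H_k(Z)\cong H_k(X)\to\widetilde H^{d-k}(X^+)=H_c^{d-k}(X).\]
This is the Poincar\'e duality isomorphism \cite[Chapter 6]{Sp}.
\end{proof}

\section{Aligned cubes and little disks}\label{sec:cubes}

A \emph{little cube} is a map $c\colon\square\to\square$ of the form $c(t)=m+rt$ with $r>0$. The operad $\C$ has as $\C(K)$ the $K$-tuples of little cubes with disjoint interiors. Taking centres is a homotopy equivalence $\C(K)\to\Conf(B,K)$, and the same holds for round disks in the round ball \cite[Section 4]{May}. The tuples of maps $m+rt$ that are configurations both of cubes and of round disks form a third operad with this property, so $\C\simeq E_n$.

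Superscripts denote coordinates. Write $c\le_jc'$ if $c$ lies below $c'$ in direction $j$, that is, $m^j+r\le m'^j-r'$. Two cubes have disjoint interiors exactly when one lies below the other in some direction.

\begin{dfn}
A pair $(x,c)\in(\R^n)^K\times\C(K)$ is \emph{aligned} if any two distinct elements of $K$ can be named $k,l$ so that, for some $j$,
\begin{equation}\label{eq:aligned}
c_k\le_jc_l\qquad\text{and}\qquad x_k^j\le x_l^j.
\end{equation}
Let $W(K)\subset(B^K)^+\wedge\C(K)_+$ be the closed subspace consisting of the basepoint and the aligned pairs.
\end{dfn}

\emph{The action.} For $c'\in\C(J)$, put $(x,c)\circ_ac'=(x',c\circ_ac')$, where $x'$ repeats $x_a$ at every index of $J$. Condition \eqref{eq:aligned} survives passing to smaller cubes, and it holds automatically for indices with equal points. So $W$ is a based right $\C$-module.

\emph{The coaction.} Given $f\in\C(I)$ and $(x,c)\in W(K)$, let $K_i=\{k: x_k\in f_i(B)\}$. If the $K_i$ are all nonempty and cover $K$, put
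\[f^!(x,c)=\bigwedge_{i\in I}\big((f_i^{-1}x_k)_{k\in K_i},\,(c_k)_{k\in K_i}\big)\in W^{\otimes I}(K).\]
Otherwise let $f^!(x,c)$ be the basepoint. Each factor is aligned because $f_i^{-1}$ is increasing in each coordinate. The formula is continuous in $(f,x,c)$, as it applies the pinch map $S^n\to\bigvee_IS^n$ to each $x_k$. It is a module map, since the action only repeats points and subdivides cubes. Also $(f\circ_if')^!=(1\otimes f'^!\otimes1)f^!$. We obtain an operad map
\begin{equation}\label{eq:map}
\Si\C\to\CoEnd(\Sigma^\infty W).
\end{equation}

\begin{lem}\label{lem:spherical}
The module $W$ is spherical.
\end{lem}

\begin{proof}
In arity one we use the projection $W(1)=S^n\wedge\C(1)_+\to S^n$. It remains to contract $W(K)$ for $|K|\ge2$. For the points $x_k$, identify $B$ with $\R^n$ by an increasing homeomorphism in each coordinate; this does not affect alignment. Let $m_k$ and $r_k$ be the centre and radius of $c_k$, and move $x_k$ to $x_k+tm_k$ for $0\le t\le\infty$, keeping $c$ fixed. If $k,l,j$ satisfy \eqref{eq:aligned}, then
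\[(x_l+tm_l)^j-(x_k+tm_k)^j\ge t(r_k+r_l).\]
So the pair stays aligned. It tends to the basepoint as $t\to\infty$, uniformly in $x$ and locally uniformly in $c$.
\end{proof}

For a finite set $S$, a point of the free module $\C^{\otimes S}(K)$ is a surjection $\pi\colon K\to S$ together with little cubes $(c_k)_{k\in K}$ which have disjoint interiors within each fibre of $\pi$. If $S\subset\{1,\dots,N\}^n$, then $\pi$ is a tuple of points of $\R^n$. Let $A_S\subset\C^{\otimes S}$ be the submodule of those $(\pi,c)$ that are aligned.

\begin{lem}\label{lem:grid}
The inclusion $A_S\subset\C^{\otimes S}$ is a homotopy equivalence of right modules.
\end{lem}

\begin{proof}
Cut $\square$ into $N^n$ equal cubes $g_s$, indexed in order by $s\in\{1,\dots,N\}^n$. For $0\le u\le1$ put $g_s^u=(1-u)\,\mathrm{id}+ug_s$ and
\[h_u(\pi,c)=\big(\pi,(g^u_{\pi(k)}\circ c_k)_{k\in K}\big).\]
This is a homotopy of module maps of $\C^{\otimes S}$ starting at the identity, because the action is by precomposition. The $j$th coordinate of $g_s^u(t)$ is a nondecreasing function of $s^j$ and $t^j$ alone. So $h_u$ preserves \eqref{eq:aligned}, and hence preserves $A_S$. Finally $h_1$ lands in $A_S$, since it puts each cube inside the grid cube indexed by its point.
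\end{proof}

\begin{lem}\label{lem:cells}
The module $W$ is cellular. The space $\Conf(B,I)^+$ is a finite CW complex, and $(x,c)\mapsto x$ induces a homotopy equivalence $q\colon QW(I)\to\Conf(B,I)^+$.
\end{lem}

\begin{proof}
A \emph{pattern} of dimension $p_1+\dots+p_n$ is a subset $S\subset\prod_j\{1,\dots,p_j\}$ that projects onto every factor. It has an associated closed ball of that dimension,
\[\sigma_S=\prod_{j=1}^n\{-1\le t^j_1\le\dots\le t^j_{p_j}\le1\}.\]
For $t\in\sigma_S$ and a surjection $\pi\colon K\to S$, define $x(t,\pi)\in\square^K$ by $x_k^j=t^j_{\pi(k)^j}$. Sorting coordinates shows that each $x\in B^K$ equals $x(t,\pi)$ for a unique $S$, a unique $\pi$, and a unique interior point $t$. If $t\in\partial\sigma_S$, then $x(t,\pi)$ either lies outside $B^K$ or has a pattern of smaller dimension. This gives a finite CW structure on $(B^K)^+$. The cells with $\pi$ bijective give one on its quotient $\Conf(B,K)^+$.

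Let $W_d\subset W$ be the submodule where $x$ has a pattern of dimension at most $d$. If $(\pi,c)$ is aligned then so is $(x(t,\pi),c)$, and the converse holds for interior $t$. Hence the module maps
\[\sigma_S\times A_S\to W,\qquad(t,\pi,c)\mapsto(x(t,\pi),c)\]
exhibit $W_d$ as obtained from $W_{d-1}$ by attaching $(\sigma_S\times A_S)_+$ along $(\partial\sigma_S\times A_S)_+$, for all patterns $S$ of dimension $d$. The topologies agree because the aligned pairs in $\square^K\times\C(K)$ are covered by the finitely many closed sets $\sigma_S\times\{c:(\pi,c)\in A_S(K)\}$.

The gluing lemma says that homotopy equivalences are preserved by pushouts along, and sequential colimits of, maps with the homotopy extension property. With Lemma \ref{lem:grid}, it shows that $W$ is cellular. Likewise $QW(I)$ is built from the pieces $(\sigma_S)_+\wedge Q(A_{S+})(I)$. On each piece $q$ is induced by the homotopy equivalence $Q(A_{S+})(I)\to Q(\C^{\otimes S}_+)(I)=\operatorname{Bij}(I,S)_+$. So $q$ is a homotopy equivalence by the gluing lemma again.
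\end{proof}

\begin{thm}[Self duality of $E_n$]\label{thm:operad}
There is a zigzag of weak equivalences of operads
\[\Si E_n\simeq s_nK(\Si E_n).\]
\end{thm}

\begin{proof}
Apply Proposition \ref{prp:criterion} with $R=W$, $X=\Conf(B,I)$, $Z=\C(I)$, $e_f=\prod_if_i$ and $\theta(f,-)=f^!$. The hypotheses hold by Lemmas \ref{lem:spherical} and \ref{lem:cells} and the formula for $f^!$. So \eqref{eq:map} is a weak equivalence. Proposition \ref{prp:shift} and Lemma \ref{lem:invariance} now give
\[\Si E_n\simeq\Si\C\simeq\CoEnd(\Sigma^\infty W)\simeq s_nK(\Si\C)\simeq s_nK(\Si E_n).\qedhere\]
\end{proof}

\section{Extension to the modules $\F_M$}\label{sec:manifolds}

Let $M$ be a framed $n$-manifold, and let $G=GL_n(\R)/\R_{>0}$, which acts on the operad $\F_n$. We recall the standard properties of the Fulton--MacPherson compactifications \cite{Mar,Si}.
\begin{enumerate}
\item[(i)] For a closed embedding $M\subset\R^N$, the space $\F_M(K)$ is the closure of $\Conf(M,K)$ in the product of $M^K$ with the spheres and intervals that record directions and ratios of distances. We call $(y_k)\in M^K$ the \emph{positions} of $y$. The compact space $\F_n(K)$ is obtained from $\F_{\R^n}(K)$ by forgetting the positions.
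\item[(ii)] $\F_M(K)$ is a manifold with corners with a free $\Sigma_K$-action. Its interior is $\Conf(M,K)$ and its boundary consists of the decomposable elements. Each element is, uniquely up to relabelling, an interior point composed with one element of $\F_n$ at each of its positions.
\item[(iii)] An open embedding $f\colon M'\to M$ of framed manifolds induces an open embedding $f_*\colon\F_{M'}(K)\to\F_M(K)$ onto the elements with all positions in $f(M')$. This is functorial and continuous in families. If $Df\colon M'\to G$ is the derivative read in the framings, then
\begin{equation}\label{eq:twist}
f_*(y\circ_ao)=f_*(y)\circ_a\big(Df(y_a)\,o\big)\qquad\text{for }o\in\F_n(J).
\end{equation}
\end{enumerate}
The based module $\F_{M^+}$ is defined by $\F_{M^+}(K)=\F_M(K)^+$. We put $V=\F_B$ and $V^+=\F_{B^+}$.

\begin{lem}\label{lem:FM}
The module $\F_{M^+}$ is cellular, and $Q\F_{M^+}(I)=\Conf(M,I)^+$ is a finite CW complex. The module $V^+$ is spherical.
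\end{lem}

\begin{proof}
A tame manifold is diffeomorphic to a nonsingular real algebraic set \cite{AK}. By (i), we may thus take $\F_M(k)/\Sigma_k$ to be semialgebraic. Its one point compactification then has a finite triangulation in which $\infty$ and the compactified boundary are subcomplexes \cite[2.5.9, 9.2.1]{BCR}. Lifting simplices, we obtain $\F_M(k)^+$ from $(\partial\F_M(k))^+$ by attaching finitely many free $\Sigma_k$-cells.

Filter $\F_{M^+}$ by the number of distinct positions. The $k$th stage is obtained from the previous one by attaching $(D^d\times\F_n^{\otimes k})_+$ for each of these cells. Indeed, the comparison map is bijective by (ii), and in each arity it goes from a compact space to a Hausdorff space. The indecomposables are $\F_M(I)^+/(\partial\F_M(I))^+=\Conf(M,I)^+$.

Finally, $V^+(1)=S^n$. For $|K|\ge2$, centre of mass, diameter and shape give a homeomorphism $V(K)\cong\F_{\R^n}(K)\cong\R^n\times[0,\infty)\times\F_n(K)$. So $V^+(K)$ is a cone.
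\end{proof}

Fix a closed disk neighbourhood $\Gamma=\Gamma^{-1}$ of the identity in $G$, for instance the exponential of a small ball. Let $\C_M(I)$ be the space of smooth embeddings $f\colon I\times B\to M$ such that $Df$ takes values in the interior of $\Gamma$. Little cubes have derivative $1\in G$, so precomposition makes $\C_M$ a right $\C$-module.

\begin{lem}\label{lem:centres}
Taking centres is a weak equivalence $\C_M(I)\to\Conf(M,I)$.
\end{lem}

\begin{proof}
Taking $1$-jets at the centres is a Serre fibration and a weak equivalence from the space of all embeddings to $\Conf(M,I)\times GL_n(\R)^I$ \cite{Ce}. So the space $E$ of embeddings whose derivatives at the centres lie in the interior of $\Gamma$ is weakly equivalent to $\Conf(M,I)$. Shrinking the cubes preserves both $E$ and its subspace $\C_M(I)$, and it eventually carries any compact subset of $E$ into $\C_M(I)$.
\end{proof}

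To absorb the twist in \eqref{eq:twist}, define a right $\F_n$-module
\[\widetilde\F_M(K)=\F_M(K)\times\Gamma^K,\qquad(y,g)\circ_ao=(y\circ_ag_ao,\;g'),\]
where $g'$ repeats $g_a$ at every new index. Taking all labels equal to $1$ gives a module map $\F_M\to\widetilde\F_M$, which is a homotopy equivalence in each arity. The same holds for $V^+\to\widetilde V^+$, where $\widetilde V^+(K)=\widetilde\F_B(K)^+=V^+(K)\wedge\Gamma^K_+$. In particular, $\widetilde V^+$ is spherical.

Identify $V^{\otimes I}$ with the part of $\F_{I\times B}$ where every cube contains a position. For $f\in\C_M(I)$, define
\begin{align*}
f_\sharp&\colon V^{\otimes I}\to\widetilde\F_M,& y&\mapsto\big(f_*y,\,(Df(y_k))_k\big),\\
f^!&\colon\F_{M^+}\to(\widetilde V^+)^{\otimes I},& f_*y&\mapsto\big(y,\,(Df(y_k)^{-1})_k\big),
\end{align*}
where $f^!$ sends everything outside $f_*(V^{\otimes I})$ to the basepoint. Membership in $f_*(V^{\otimes I})$ depends only on the set of positions, so both are module maps by \eqref{eq:twist}. They are jointly continuous in $f$ and the argument, by (iii) and the compactness of $\Gamma$.

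For $c\in\C(J)$ there is no twist, and we get module maps $c_*\colon V^{\otimes J}\to V$ and $c^!\colon V^+\to(V^+)^{\otimes J}$. The latter extends to $\widetilde V^+$ by leaving the labels unchanged. Thus $\C$ acts on $V$ and coacts compatibly on $V^+$ and $\widetilde V^+$. The chain rule gives
\begin{equation}\label{eq:chain}
(f\circ_ic)_\sharp=f_\sharp(1\otimes c_*\otimes1),\qquad(f\circ_ic)^!=(1\otimes c^!\otimes1)f^!.
\end{equation}

\begin{prp}\label{prp:yoneda}
We have $(\C,\C_M)\simeq(\F_n,\F_M)$, by a zigzag whose operads do not depend on $M$.
\end{prp}

\begin{proof}
The point $0\in V(1)$ determines a module map $\F_n\to V$. It is a homotopy equivalence of modules: forgetting positions is a retraction, and multiplying all positions by $t\in[0,1]$ is the homotopy. So for every right $\F_n$-module $Y$, restriction is a homotopy equivalence
\begin{equation}\label{eq:yoneda}
\Map(V^{\otimes I},Y)\to\Map(\F_n^{\otimes I},Y)=Y(I).
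\end{equation}
Lemma \ref{lem:change}, applied in the opposite of the category of right $\F_n$-modules in spaces, gives
\[(\End(V),\Map(V^{\otimes\bullet},\F_M))\simeq(\End(\F_n),\Map(\F_n^{\otimes\bullet},\F_M))=(\F_n,\F_M).\]
By \eqref{eq:chain}, the maps $c\mapsto c_*$ and $f\mapsto f_\sharp$ give an operad map $\C\to\End(V)$ and maps of right $\C$-modules
\[\C_M\to\Map(V^{\otimes\bullet},\widetilde\F_M)\leftarrow\Map(V^{\otimes\bullet},\F_M).\]
After \eqref{eq:yoneda} and forgetting labels, the maps out of $\C$ and $\C_M$ take centres. So all three maps are weak equivalences, by (ii) and Lemma \ref{lem:centres}.
\end{proof}

\begin{thm}[Self duality of $\F_M$]\label{thm:module}
For every framed $n$-manifold $M$ there is a zigzag of weak equivalences of pairs
\[(\Si\F_n,\Si\F_M)\simeq\big(s_nK(\Si\F_n),\,s_{(n,n)}K(\Sigma^\infty\F_{M^+})\big),\]
and its zigzag of operads does not depend on $M$.
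\end{thm}

\begin{proof}
By \eqref{eq:chain}, the maps $c\mapsto c^!$ and $f\mapsto f^!$ give an operad map $\Si\C\to\CoEnd(\Sigma^\infty V^+)$ and maps of right $\Si\C$-modules
\[\Si\C_M\to\Hom(\F_{M^+},(\widetilde V^+)^{\otimes\bullet})\leftarrow\Hom(\F_{M^+},(V^+)^{\otimes\bullet}).\]
The backward map is a weak equivalence by Lemmas \ref{lem:good} and \ref{lem:FM}. For the forward map, apply Proposition \ref{prp:criterion} with $R=\F_{M^+}$, the spherical module $\widetilde V^+$, $X=\Conf(M,I)$, $Z=\C_M(I)$ and $e_f=\prod_if_i$. Its hypotheses hold by Lemmas \ref{lem:FM} and \ref{lem:centres} and the formula for $f^!$. The same criterion, with both modules equal to $V^+$ and $Z=\C(I)$, shows that the operad map is a weak equivalence. Together with Propositions \ref{prp:yoneda} and \ref{prp:shift}, this gives
\begin{align*}
(\Si\F_n,\Si\F_M)&\simeq(\Si\C,\Si\C_M)\simeq\langle\Sigma^\infty\F_{M^+},\Sigma^\infty V^+\rangle\\
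&\simeq\big(s_nK(\Si\F_n),\,s_{(n,n)}K(\Sigma^\infty\F_{M^+})\big).
\end{align*}
None of the operads or operad maps involves $M$.
\end{proof}

\end{document}
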